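\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Grp}{\mathcal{G}\mathrm{rp}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Cm}{C}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\tor}{tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
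\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Abelianization of limits and products]{Sharp results on the abelianization of inverse limits and products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every directed poset $\cT$, we determine all pairs of groups that occur as the kernel and cokernel of
$$\Ab(\lim_{t\in\cT}G_t)\lrar\lim_{t\in\cT}\Ab(G_t)$$
for a Mittag-Leffler diagram of groups $G$. For countable products, we show that the possible Ulm lengths of the kernel are exactly the ordinals up to and including $\aleph_1$, even if the factors are finite and perfect. For products over a set $I$, the kernel is always cotorsion if and only if $|I|$ is less than the bounding number $\fb$. Its Ulm length is at most $\aleph_1$ if $|I|$ is less than the dominating number $\fd$, and admits no bound otherwise. This answers four questions left open by Barnea and Shelah.
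\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Abelianization preserves colimits of groups, but not limits. For a diagram $G:\cT\lrar\Grp$ over a directed poset, the failure is recorded by the kernel and cokernel of the canonical homomorphism
$$\rho:\Ab(\lim_{t\in\cT}G_t)\lrar\lim_{t\in\cT}\Ab(G_t).$$
Barnea and Shelah proved two theorems about this map \cite[Theorems 0.0.1 and 0.0.5]{BS1}. First, if $\cT$ is countable and $G$ is Mittag-Leffler, then $\rho$ is onto and $\ker(\rho)$ is cotorsion. Second, when the limit is a countable product, $\ker(\rho)$ has Ulm length at most $\aleph_1$. Here $G$ is \emph{Mittag-Leffler} if the images of the maps $G_s\to G_t$ stabilize for each $t$, and an abelian group $K$ is \emph{cotorsion} if $\Ext(\QQ,K)=0$.

They left four questions open. Which cotorsion groups are kernels? What happens over other directed posets? Is the bound $\aleph_1$ optimal? What happens for uncountable products? The following classification answers the first two.

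\begin{thm}[see Theorem \ref{t:class}]\label{t:A}
Let $\cT$ be a directed poset and let $K,Q$ be abelian groups. There is a Mittag-Leffler diagram $G:\cT\lrar\Grp$ with $\ker(\rho)\cong K$ and $\coker(\rho)\cong Q$ if and only if one of the following holds:
\begin{enumerate}
\item $\cT$ has a greatest element and $K=Q=0$.
\item $\cT$ has cofinality $\aleph_0$, the group $K$ is cotorsion, and $Q=0$.
\item $\cT$ has uncountable cofinality.
\end{enumerate}
In each case $G$ can be chosen with all projections $\lim G\to G_t$ surjective. The groups $G_t$ can be chosen nilpotent of class at most two or, when $Q=0$, perfect.
\end{thm}

The necessity of the conditions in (2) is the first theorem of Barnea and Shelah.

\begin{cor}\label{c:perfect}
The abelianizations of limits of surjective towers of perfect groups are precisely the cotorsion groups.
\end{cor}

So the Ulm length of the kernel is unbounded for towers in general. It is, however, controlled by the size of the groups.

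\begin{thm}[see Theorem \ref{t:size}]\label{t:B}
Let $G:\cT\lrar\Grp$ be a diagram over a directed poset.
\begin{enumerate}
\item If $\cT$ has cofinality $\aleph_0$, $\kappa$ is an infinite cardinal and $|G_t|\leq\kappa$ for all $t$, then $\ker(\rho)$ has Ulm length at most $\kappa^+$. No smaller ordinal is a bound, even for surjective towers.
\item If all $G_t$ are finite, then $\rho$ is onto and $\ker(\rho)$ is cotorsion of Ulm length at most $\aleph_1$.
\end{enumerate}
\end{thm}

For a family of groups $H=(H_i)_{i\in I}$, write $S(H)$ for the kernel of the surjection
$$\Ab(\prod_{i\in I}H_i)\lrar\prod_{i\in I}\Ab(H_i).$$
The answer to the third question is that $\aleph_1$ is attained, as is every smaller value.

\begin{thm}[see Theorem \ref{t:spectrum}]\label{t:C}
The Ulm lengths of the groups $S(H)$, for countable families $H$, are exactly the ordinals $\alpha\leq\aleph_1$. Each of them is attained by a family of finite perfect groups, and also by a family of finite nilpotent groups of class at most two.
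\end{thm}

In particular, some countable product of finite perfect groups has an abelianization of Ulm length $\aleph_1$. The answer to the fourth question involves the bounding number $\fb$ and the dominating number $\fd$, whose definitions are recalled in Section \ref{s:arb}.

\begin{thm}[see Theorems \ref{t:b} and \ref{t:d}]\label{t:D}
Let $I$ be a set.
\begin{enumerate}
\item The group $S(H)$ is cotorsion for every family $H=(H_i)_{i\in I}$ if and only if $|I|<\fb$. If $|I|\geq\fb$, this fails already when each $H_i$ is free of rank two.
\item If $|I|<\fd$, then $S(H)$ has Ulm length at most $\aleph_1$ for every family $H=(H_i)_{i\in I}$. If $|I|\geq\fd$, these Ulm lengths are not bounded by any ordinal.
\end{enumerate}
\end{thm}

\begin{rem}
The continuum hypothesis gives $\fb=\fd=\aleph_1$, while Martin's axiom gives $\fb=\fd=2^{\aleph_0}$ (see \cite{Bl}). Hence, for products of $\aleph_1$ groups, each of the two conclusions of Barnea and Shelah about the kernel is independent of ZFC. We do not classify the groups $S(H)$ up to isomorphism, nor do we decide which individual lengths above $\aleph_1$ occur when $|I|\geq\fd$.
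\end{rem}

The closest work since \cite{BS1} is its sequel \cite{BS2}. It treats the functors $Y\mapsto\bigoplus_{Y\setminus\{*\}}A$ on pointed sets in place of $\Ab$, and contains non-cotorsion examples over a poset of size $2^{\aleph_0}$, as well as positive results for diagrams of finite sets. Akhtiamov \cite{Akh} showed that the kernel need not be cotorsion if $\Ab$ is replaced by second homology. Herfort and Hojka \cite{HH} and Corson \cite{Cor} obtain cotorsion quotients of non-abelian groups by solving infinite systems of equations. In particular, Corson shows that abelian quotients of arbitrary products of finite groups are cotorsion, and in Theorem \ref{t:B}(2) we regard only the length bound as new. Nahlus and Yang \cite{NY} realize every finite group as a quotient of a product of finite perfect groups. Our upper bounds on lengths build on the pigeonhole argument of \cite[Section 3]{BS1}. The lower bounds for products rest on Proposition \ref{p:retract}, which encodes a filtration of an abelian group in commutator length.

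The motivation in \cite{BS1} was a question of Farjoun on the homology of homotopy limits. In that setting we obtain the following.

\begin{cor}
For every cotorsion group $K$ there is a tower of fibrations $(X_n)$ of pointed connected aspherical spaces, inducing surjections on $\pi_1$, such that $H_1(X_n)=0$ for all $n$ and $H_1(\lim X_n)\cong K$.
\end{cor}

\begin{proof}
Take a tower $G$ for $K$ as in Corollary \ref{c:perfect}, and replace the tower of classifying spaces by a tower of fibrations. By the Milnor sequence \cite[Proposition VI.2.15]{GJ}, its limit is path connected and has fundamental group $\lim G$.
\end{proof}

\subsection{Organization of the paper}
Section \ref{s:prelim} collects background and the basic constructions. Theorems \ref{t:A} and \ref{t:B} are proved in Section \ref{s:lim}, Theorem \ref{t:C} in Section \ref{s:count}, and Theorem \ref{t:D} in Section \ref{s:arb}.

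\subsection{Notations and conventions}
We work in ZFC, and $0\in\NN$. Directed posets are nonempty. A diagram over $\cT$ has structure maps $G_s\to G_t$ for $s\geq t$, and a \emph{tower} is a diagram over $\NN$. We call a diagram \emph{strongly surjective} if all the projections $\lim G\to G_t$ are onto. Such a diagram is Mittag-Leffler. We write $\Cm(G)$ for the commutator subgroup of $G$, and $\cl(g)$ for the least number of commutators with product $g\in\Cm(G)$. The torsion subgroup of an abelian group $A$ is $\tor(A)$.

\section{Preliminaries}\label{s:prelim}

\subsection{The kernel of the natural map}
Directly from the definitions, every diagram $G$ and every family $H$ satisfy
$$\ker(\rho)=\lim\Cm(G_t)/\Cm(\lim G_t),\qquad S(H)=\prod\Cm(H_i)/\Cm(\prod H_i).$$
An element $x\in\prod\Cm(H_i)$ lies in $\Cm(\prod H_i)$ exactly when the numbers $\cl(x(i))$ are bounded.

\subsection{Ulm subgroups and cotorsion groups}
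The \emph{Ulm subgroups} of an abelian group $A$ are given by $A^0=A$ and $A^{\alpha+1}=\bigcap_{n\geq1}nA^\alpha$, with intersections at limit ordinals. The \emph{Ulm length} $u(A)$ is the least $\alpha$ for which $A^\alpha$ is divisible, and $D_A=A^{u(A)}$ is the largest divisible subgroup. We use the following standard facts; see \cite{Fu}, and \cite[Section 2]{BS1} for the last one.
\begin{enumerate}
\item[(U1)] A homomorphism $A\to B$ maps $A^\alpha$ into $B^\alpha$. Ulm subgroups commute with direct sums, and $\tor(A^\alpha)=\tor(A)^\alpha$.
\item[(U2)] $D_A$ is a direct summand of $A$. Hence $u(A/E)=u(A)$ for every subgroup $E\subseteq D_A$.
\item[(U3)] If $x_j=(j+1)x_{j+1}$ in $A$ for all $j\in\NN$, then $x_0\in D_A$.
\item[(U4)] $A$ is cotorsion if and only if the system $x_j=a_j+(j+1)x_{j+1}$, $j\in\NN$, is solvable in $A$ for every sequence $(a_j)$ in $A$. In that case the system $x_j=a_j+2x_{j+1}$ is always solvable too.
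\end{enumerate}

\subsection{Torsion groups of large length}
We shall need the groups of Walker \cite{Wal}. Fix a prime $p$ and an ordinal $\alpha$, and put $\lambda=\omega\alpha$. Let $\des(\lambda)$ be the set of finite strictly decreasing sequences of ordinals below $\lambda$. For $\mu\neq\emptyset$ let $\min\mu$ be the last entry of $\mu$, and let $\mu^-$ be the result of deleting it. Put $\min\emptyset=\lambda$. The abelian $p$-group $M(p,\alpha)$ has generators $e_\mu$, for $\mu\in\des(\lambda)$, and relations
$$pe_\emptyset=0,\qquad pe_\mu=e_{\mu^-}\quad(\mu\neq\emptyset).$$
Its cardinality is at most $|\alpha|+\aleph_0$.

\begin{lem}\label{l:walker}
Let $M=M(p,\alpha)$, and let $M_j$ be the subgroup generated by the $e_\mu$ with $\mu$ of length less than $j$.
\begin{enumerate}
\item $M^\alpha=\langle e_\emptyset\rangle$ has order $p$. In particular, $M$ is reduced.
\item If $y_j\in M$ and $y_j-py_{j+1}\in M_j$ for all $j\in\NN$, then $y_0=0$.
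\end{enumerate}
\end{lem}

\begin{proof}
For $\Sigma\subseteq\des(\lambda)$ closed under initial segments, let $M_\Sigma$ be generated by the $e_\mu$ with $\mu\in\Sigma$. By carrying, each element of $M_\Sigma$ has a normal form $\sum_{\mu\in\Sigma}c_\mu e_\mu$ with $0\leq c_\mu<p$. If $\Sigma$ is finite, the generators and relations indexed by $\Sigma$ present a group of order $p^{|\Sigma|}$, since the relation matrix is triangular with diagonal entries $p$. So normal forms are unique in these groups, and therefore in their direct limit $M$. It follows that $\Sigma\mapsto M_\Sigma$ preserves intersections. It clearly takes unions to sums.

Put $\Sigma_\gamma=\{\mu\mid\min\mu\geq\gamma\}$. The relations give $pM_{\Sigma_\gamma}=M_{\Sigma_{\gamma+1}}$, and $\Sigma_\delta=\bigcap_{\gamma<\delta}\Sigma_\gamma$ for limit $\delta$. As $M$ is a $p$-group, induction gives $M^\gamma=M_{\Sigma_{\omega\gamma}}$. This proves (1).

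For (2), we show by induction on $\gamma$ that $y_j\in M_j+M_{\Sigma_\gamma}$ for all $j$. This is clear for $\gamma=0$. The successor step follows from $y_j\in M_j+py_{j+1}$ and $pM_{j+1}\subseteq M_j$. The limit step follows from the first paragraph. Now take $j=0$ and $\gamma=\lambda+1$.
\end{proof}

\subsection{Groups attached to a bilinear map}
Let $\beta:U\times V\to W$ be a bilinear map of abelian groups, and let $W_\beta$ be the subgroup generated by its values. The \emph{rank} $\rk(w)$ of $w\in W_\beta$ is the least number of values of $\beta$ with sum $w$. We call $\beta$ \emph{full} if $W_\beta=W$.

The Heisenberg group $\sH(\beta)$ is the set $U\times V\times W$ with the product
$$(u,v,w)(u',v',w')=(u+u',v+v',w+w'+\beta(u,v')).$$
The subgroup $W$ is central, and the commutator of the two elements above is $\beta(u,v')-\beta(u',v)\in W$. Hence
\begin{equation}\label{e:heis}
\Cm(\sH(\beta))=W_\beta,\qquad \Ab(\sH(\beta))=U\oplus V\oplus W/W_\beta,\qquad \cl\leq\rk\leq2\cl.
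\end{equation}

We also need a perfect version. Perfect groups in which a large center forces long commutators are classical; see \cite{HP}. Let $\tilde U\subseteq U^{\oplus5}$ and $\tilde V\subseteq V^{\oplus5}$ consist of the vectors with coordinate sum zero, and define $\tilde\beta:\tilde U\times\tilde V\to W$ by $\tilde\beta(u,v)=\sum_{a=1}^5\beta(u_a,v_a)$. The alternating group $\Alt_5$ permutes the coordinates and preserves $\tilde\beta$. We set
$$\sP(\beta):=\sH(\tilde\beta)\rtimes\Alt_5.$$
Again $W$ is central. Both constructions are functorial in $\beta$ and commute with limits over directed posets. They take componentwise surjections to surjections, and give finite groups when $U,V,W$ are finite.

\begin{define}
For a family $\beta=(\beta_i:U_i\times V_i\to W_i)_{i\in I}$ of full bilinear maps, put
$$S(\beta):=\prod_{i\in I}W_i\Big/\{x\mid\sup_i\rk(x(i))<\infty\}.$$
\end{define}

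\begin{lem}\label{l:bilinear}
\begin{enumerate}
\item For every bilinear map $\beta$ we have $\Ab(\sP(\beta))\cong W/W_\beta$.
\item For a family $\beta=(\beta_i)$ of full bilinear maps,
$$S\big((\sH(\beta_i))_i\big)\cong S(\beta)\cong S\big((\sP(\beta_i))_i\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in U$ and $a\neq b$, let $u^{ab}\in\tilde U$ have $u$ in place $a$, $-u$ in place $b$, and zeros elsewhere. Every element of $\tilde U$ is a sum of four such vectors. If $c\neq a,b$, and $\sigma\in\Alt_5$ fixes $c$ and sends $b$ to $a$, then $u^{ab}=\sigma(u^{bc})-u^{bc}$. Thus $u^{ab}$ is a commutator in $\sP(\beta)/W=(\tilde U\oplus\tilde V)\rtimes\Alt_5$. The same applies to $V$, and all elements of $\Alt_5$ are commutators. So every element of $\sP(\beta)$ is the product of an element of $W$ and nine commutators.

Since $\beta(u,v)=\tilde\beta(u^{12},v^{13})$, every value of $\beta$ is a commutator in $\sP(\beta)$. Also, $\sP(\beta)/W_\beta$ is the direct product of $W/W_\beta$ and the perfect group $\sP(\beta)/W$. This proves (1).

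Suppose that $w\in W$ is a product of $r$ commutators in $\sP(\beta)$. As $W$ is central, we may assume that their $2r$ entries have zero $W$-components. Let $V'\subseteq V$ be generated by the $10r$ coordinates of their $\tilde V$-components, and let $W'$ be generated by $\beta(U\times V')$. The entries lie in the subgroup $\sP(\beta')$, where $\beta':U\times V'\to W'$ is the restriction of $\beta$. Hence $w\in W'$, and bilinearity gives $\rk(w)\leq10r$. So $\cl\leq\rk\leq10\cl$ on $W_\beta\subseteq\sP(\beta)$.

For a family of full maps, we conclude that $\prod W_i\to\Ab(\prod\sP(\beta_i))$ is onto, and that its kernel consists of the elements of bounded rank. The groups $\sP(\beta_i)$ are perfect, so this is the second isomorphism in (2). The first follows from \eqref{e:heis}.
\end{proof}

\section{Directed limits}\label{s:lim}

Theorems \ref{t:A} and \ref{t:B} each need one preparatory proposition. The first measures how far $\lim$ is from being right exact. Uncountable cofinality is the same dividing line as in Henkin's theorem on empty limits of surjective diagrams of sets \cite{Hen}. Our construction in that case is modeled on the presentation of an incomplete topological group as a quotient of a complete one; see \cite{RD,Pos}.

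\begin{prop}\label{p:epi}
Let $K$ be an abelian group. Assume that $\cT$ has uncountable cofinality, or that $\cT$ has cofinality $\aleph_0$ and $K$ is cotorsion. Then there is a morphism $f:X\to Y$ of strongly surjective $\cT$-diagrams of abelian groups such that every $f_t$ is onto and $\coker(\lim f)\cong K$. In the first case, the diagram $\ker f$ can also be made strongly surjective.
\end{prop}

\begin{proof}
Suppose that the cofinality is uncountable. Put $\cT_t=\{s\mid s\geq t\}$, and for $n=1,2$ let
$$F_n=\bigoplus_{\cT^n}K,\qquad F_{n,t}=\bigoplus_{(\cT_t)^n}K\subseteq F_n.$$
We claim that $F_n=\lim_tF_n/F_{n,t}$. As $\cT$ has no greatest element, the sets $\cT^n\setminus(\cT_t)^n$ cover $\cT^n$. The limit is therefore the group of functions $\cT^n\to K$ whose support has finite intersection with each of these sets. If such a support had a countably infinite subset, that subset would meet every $(\cT_t)^n$. Its first coordinates would then form a countable cofinal subset of $\cT$. So the support is finite, as claimed.

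Let $E$ be the kernel of the summation map $F_1\to K$. Define $\partial:F_2\to F_1$ by $\partial(k[r,s])=k[r]-k[s]$, where the brackets indicate the summand. Then
$$\partial F_2=E,\qquad\partial F_{2,t}=E\cap F_{1,t},\qquad E+F_{1,t}=F_1.$$
Let $X_t=F_2/F_{2,t}$ and $Y_t=F_1/F_{1,t}$, and let $f_t$ be induced by $\partial$. Each $f_t$ is onto, and $\lim f=\partial$ has cokernel $F_1/E\cong K$. If $x\in F_2$ represents an element of $\ker f_t$, then $\partial x=\partial x'$ for some $x'\in F_{2,t}$. So that element lifts to $x-x'\in\ker\partial=\lim\ker f$.

Now suppose that the cofinality is $\aleph_0$. By Warfield and Huber \cite{WH}, every cotorsion group is $\lim^1$ of a tower of abelian groups. Thus there is a tower $(A_n)$, with structure maps $g$, such that $K$ is the cokernel of
$$\prod_nA_n\lrar\prod_nA_n,\qquad(a_n)\mapsto(a_n-g(a_{n+1})).$$
The same formula defines surjections $f_n:\prod_{i\leq n+1}A_i\to\prod_{i\leq n}A_i$, whose limit is the displayed map. This settles the case $\cT=\NN$. In general, choose a cofinal sequence $t_0<t_1<\cdots$ and pull back along the monotone map $t\mapsto\min\{n\mid t\leq t_n\}$. This map sends $t_n$ to $n$, so the limits are unchanged.
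\end{proof}

The second proposition is the pigeonhole argument of \cite[Section 3]{BS1}, in a form that allows several choices of labels. Let $B\triangleleft\Gamma$ be groups with $S=\Gamma/B$ abelian, and fix $x\in\Gamma$. A \emph{chain of length $m$} is a sequence $y=(y_0,\dots,y_m)$ in $\Gamma$ such that $y_0=x$ and
$$c_j(y):=y_j^{-1}y_{j+1}^{\,j+1}\in B\qquad(j<m).$$
For $n\leq m$ put $y|_n=(y_0,\dots,y_n)$.

\begin{prop}\label{p:chains}
Let $\kappa$ be an infinite cardinal, and let $\chi$ be a function on chains that takes at most $\kappa$ values. If $[x]\in S^{\kappa^+}$, then there are chains $y^{(m)}$ of length $m$, for $m\in\NN$, such that for each $n$ the value $\chi(y^{(m)}|_n)$ is independent of $m\geq n$.
\end{prop}

\begin{proof}
Call $(a_0,\dots,a_m)$ \emph{good} if for every $\alpha<\kappa^+$ there is a chain $y$ of length $m$ with $[y_m]\in S^\alpha$ and $\chi(y|_n)=a_n$ for all $n\leq m$. The value of $\chi$ on the chain $(x)$ gives a good sequence with one term. It suffices to show that every good sequence $(a_0,\dots,a_m)$ has a good extension.

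For $\alpha<\kappa^+$ take a witnessing chain with $[y_m]\in S^{\alpha+1}\subseteq(m+1)S^\alpha$. Extend it to a chain of length $m+1$ with $[y_{m+1}]\in S^\alpha$. Since $\kappa^+$ is regular, $\chi$ takes the same value $a_{m+1}$ on the extended chains for unboundedly many $\alpha$. Then $(a_0,\dots,a_{m+1})$ is good.
\end{proof}

With these in hand we can prove the two theorems.

\begin{thm}\label{t:class}
Let $\cT$ be a directed poset. The pairs $(\ker(\rho),\coker(\rho))$ arising from Mittag-Leffler diagrams over $\cT$ are, up to isomorphism:
\begin{enumerate}
\item the pair $(0,0)$, if $\cT$ has a greatest element;
\item the pairs $(K,0)$ with $K$ cotorsion, if $\cT$ has cofinality $\aleph_0$;
\item all pairs $(K,Q)$ of abelian groups, if $\cT$ has uncountable cofinality.
\end{enumerate}
Each pair arises from a strongly surjective diagram of nilpotent groups of class at most two. Each pair with zero cokernel also arises from a strongly surjective diagram of perfect groups.
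\end{thm}

\begin{proof}
Case (1) is trivial. In case (2), no other pairs occur, by \cite[Theorem 0.0.1]{BS1} applied to a cofinal sequence. It remains to construct the diagrams.

Take $f:X\to Y$ for $K$ as in Proposition \ref{p:epi}, and define
$$\beta_t:X_t\times\ZZ\to Y_t,\qquad\beta_t(x,k)=kf_t(x).$$
Each $\beta_t$ is full, while the values of $\lim\beta_t$ form the image of $\lim f$. By \eqref{e:heis}, the map $\rho$ for the diagram $\sH(\beta_t)$ is the projection
$$\lim X\oplus\ZZ\oplus K\lrar\lim X\oplus\ZZ.$$
This realizes $(K,0)$. So does the diagram $\sP(\beta_t)$: by Lemma \ref{l:bilinear}(1), its terms are perfect and its limit has abelianization $K$.

In case (3), take also $f':X'\to Y'$ for $Q$, with $Z=\ker f'$ strongly surjective. Define $\beta'_t:Z_t\times\ZZ\to X'_t$ by $\beta'_t(z,k)=kz$. The map $\rho$ for $\sH(\beta'_t)$ is
$$\lim Z\oplus\ZZ\oplus(\lim X'/\lim Z)\lrar\lim Z\oplus\ZZ\oplus\lim Y',$$
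given by the identity on the first two summands and by $\lim f'$ on the third. It is injective with cokernel $Q$. Hence $\sH(\beta_t)\times\sH(\beta'_t)$ realizes $(K,Q)$. All these diagrams are strongly surjective, because their constituents are.
\end{proof}

\begin{rem}
Without the Mittag-Leffler condition, all pairs $(K,Q)$ occur over every $\cT$ with no greatest element. Indeed, let $X_t=\bigoplus_{s\geq t}K$, with inclusions as structure maps, and let $f_t:X_t\to Y_t=K$ be summation. Then $\lim X=0$, so $\coker(\lim f)=K$. Do the same for $Q$ and apply the proof above. For kernels, compare de Cornulier's realization of every group as a limit of perfect groups, recalled in \cite{NY}.
\end{rem}

\begin{thm}\label{t:size}
Let $G:\cT\lrar\Grp$ be a diagram over a directed poset, and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\cT$ has cofinality $\aleph_0$ and $|G_t|\leq\kappa$ for all $t$, then $u(\ker(\rho))\leq\kappa^+$. For each $\alpha<\kappa^+$, some surjective tower of groups of size at most $\kappa$ has $u(\ker(\rho))>\alpha$.
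\item If all $G_t$ are finite, then $\rho$ is onto, $\ker(\rho)$ is cotorsion, and $u(\ker(\rho))\leq\aleph_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\Gamma=\lim\Cm(G_t)$ and $B=\Cm(\lim G)$, so that $S=\Gamma/B=\ker(\rho)$.

(1) We may assume $\cT=\NN$. Let $[x]\in S^{\kappa^+}$; we must show that $[x]\in D_S$. For each $c\in B$ fix an expression as a product of commutators in $\lim G$, and let $d(c)$ be the tuple of its entries. For a chain $y$ of length $m$, let $\chi(y)$ be the list of the images in $G_m$ of
$$y_0,\dots,y_m,\quad d(c_0(y)),\dots,d(c_{m-1}(y)).$$
Take chains $y^{(m)}$ from Proposition \ref{p:chains}. For $n>j$, the images of $y^{(m)}_j$ and $d(c_j(y^{(m)}))$ in $G_n$ do not depend on $m\geq n$. As $n$ varies they define an element $z_j\in\Gamma$ and a finite tuple $d_j$ in $\lim G$, with $z_0=x$. The element $z_j^{-1}z_{j+1}^{\,j+1}$ is the product of commutators with entries $d_j$, since this holds in $G_n$ for all large $n$. By (U3), $[x]\in D_S$.

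For the second assertion let $M=M(p,1+\alpha)$. Consider the tower $M[p^n]=\Hom(\ZZ/p^n,M)$, whose structure maps are multiplication by $p$, and put $K=\lim^1M[p^n]$. By \cite[Application 3.5.10]{Wei}, $K$ embeds in $\Ext(\ZZ(p^\infty),M)$. The latter is reduced, as is $\Ext(T,A)$ for every torsion group $T$ and every $A$ \cite[Section 55]{Fu}. Now consider the exact sequence of towers
$$0\lrar M[p^n]\lrar M\xrightarrow{\ p^n\ }p^nM\lrar0,$$
with multiplication by $p$ in the middle and inclusions on the right. The middle tower has zero limit because $M$ is a reduced $p$-group. The six-term exact sequence therefore embeds $\lim p^nM=M^1$ in $K$. Since $(M^1)^\alpha=M^{1+\alpha}\neq0$ and $K$ is reduced, $u(K)>\alpha$. Applied to the tower $M[p^n]$, the constructions in Proposition \ref{p:epi} and Theorem \ref{t:class} realize $K$ with groups of size at most $\kappa$.

(2) A directed inverse limit of nonempty finite sets is nonempty, so $\lim G\to\lim\Ab(G_t)$ is onto. The groups $\lim G$ and $\Gamma$ are compact Hausdorff. Given $a_j\in\Gamma$, any finitely many of the equations $z_j=a_jz_{j+1}^{\,j+1}$ can be solved in $\Gamma$ by downward recursion. By compactness they can all be solved together, so $S$ is cotorsion by (U4).

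Let $[x]\in S^{\aleph_1}$. Label a chain $y$ of length $m>0$ by $\cl(c_{m-1}(y))$, computed in $\lim G$, and label $(x)$ by $0$. Proposition \ref{p:chains} gives integers $k_j$ such that all the sets
$$\{z\in\Gamma^\NN\mid z_0=x,\ z_j^{-1}z_{j+1}^{\,j+1}\text{ is a product of $k_j$ commutators in $\lim G$ for }j<m\}$$
are nonempty. They decrease with $m$. They are closed, since the products of $k$ commutators form a compact set. Hence they have a common point, and $[x]\in D_S$ by (U3).
\end{proof}

\section{Countable products}\label{s:count}

To prove Theorem \ref{t:C} we shall prescribe the torsion subgroup of $S(\beta)$. The idea is to make an element of an abelian group have rank $k$ by representing it as a scalar matrix of size $k$.

\begin{define}\label{d:matrix}
Let $A$ be an abelian group and let $L=(L_k)_{k\geq1}$ be a sequence of subgroups with sum $A$. Put $L_{\leq r}=L_1+\dots+L_r$, so that $L_{\leq0}=0$. With $k$ ranging over the indices for which $L_k\neq0$, define
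$$U=\bigoplus_kL_k^{\oplus k},\qquad V=\bigoplus_k\ZZ^k,\qquad
W=\bigoplus_k\Mat_k(L_k)\Big/\Big\{(l_kI_k)_k\ \Big|\ \sum_kl_k=0\Big\}.$$
Here $lI_k$ is the $k\times k$ diagonal matrix with diagonal entries $l$, and vectors are columns. Let $\beta_L:U\times V\to W$ send $(u,v)$ to the class of $(u_kv_k^{\mathsf T})_k$.
\end{define}

The map $\beta_L$ is full. Sending $\sum l_k$ to the class of $(l_kI_k)_k$ is a well defined embedding of $A$ in $W$, and we regard $A$ as a subgroup of $W$.

\begin{prop}\label{p:retract}
The rank function of $\beta_L$ has the following properties.
\begin{enumerate}
\item If $c_j\in W$ and $\rk(c_j)\leq r_j$ for $j\in\NN$, there is a homomorphism $\pi:W\to A$ that is the identity on $A$ and satisfies
$$\pi(c_j)\in L_{\leq r_0+\dots+r_j}\qquad\text{for all }j.$$
\item An element $a\in A$ has rank at most $r$ if and only if $a\in L_{\leq r}$.
\item Suppose that $A$ is torsion free. If $x\in W$, $m\geq1$ and $\rk(mx)\leq r$, there is $a\in A$ with $ma\in L_{\leq r}$ and $\rk(x-a)\leq r$.
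\end{enumerate}
\end{prop}

\begin{proof}
(1) Write each $c_j$ as a sum of $r_j$ values $\beta_L(u,v)$. Fix $k$, and collect the components $v_k\in\ZZ^k$ of the vectors $v$ used for those $j$ with $r_0+\dots+r_j<k$. There are fewer than $k$ of them, so some primitive vector $\xi_k\in\ZZ^k$ is orthogonal to them all. Choose $\eta_k\in\ZZ^k$ with $\eta_k^{\mathsf T}\xi_k=1$, and put
$$\pi_k:\Mat_k(L_k)\to L_k,\qquad\pi_k(X)=\eta_k^{\mathsf T}X\xi_k.$$
Since $\pi_k(lI_k)=l$, the sum of the $\pi_k$ induces a retraction $\pi:W\to A$. If $k>r_0+\dots+r_j$, then $\pi_k$ kills the $k$th block of the chosen representative of $c_j$. This proves (1).

(2) For $k\leq r$, a matrix $lI_k$ is a sum of $r$ matrices $uv^{\mathsf T}$. Different blocks can be treated simultaneously, so elements of $L_{\leq r}$ have rank at most $r$. The converse follows from (1).

(3) Carry out the construction in (1) with $c_0=mx$, $r_0=r$, and $c_j=0$, $r_j=0$ for $j>0$. Let $(X_k)$ be the chosen representative of $mx$. Thus each $X_k$ is a sum of $r$ matrices $uv^{\mathsf T}$, and $\pi_k(X_k)=0$ for $k>r$. Put $a=\pi(x)$. Then $ma=\pi(mx)\in L_{\leq r}$.

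Every element of $\ker\pi$ has exactly one representative whose $k$th block is killed by $\pi_k$ for all $k$. Let $(Y_k)$ be this representative of $x-a$. Uniqueness, applied to $mx-ma$, gives
$$mY_k=X_k-\pi_k(X_k)I_k.$$
View $Y_k$ as a homomorphism $\ZZ^k\to L_k^{\oplus k}$. Its image is finitely generated and torsion free, hence free. It has a basis with at most $r$ elements: this is clear for $k\leq r$, and for $k>r$ it follows from $mY_k=X_k$. Expanding in this basis writes $Y_k$ as a sum of $r$ matrices $uv^{\mathsf T}$. Therefore $\rk(x-a)\leq r$.
\end{proof}

For an abelian group $M$, let $M^*$ be the group of sequences in $M$ that take finitely many values, modulo the sequences that are eventually zero.

\begin{prop}\label{p:torsion}
For every countable torsion abelian group $M$, there is a sequence $\beta=(\beta_n)_{n\geq1}$ of full bilinear maps of finitely generated abelian groups such that $\tor(S(\beta))\cong M^*$.
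\end{prop}

\begin{proof}
Let $A$ be free abelian on $a_1,a_2,\dots$, and let $q:A\to M$ be a surjection with kernel $R$. Put $A_n=\langle a_1,\dots,a_n\rangle$. Let $\beta_n:U_n\times V_n\to W_n$ be given by Definition \ref{d:matrix} for the group $A_n$ and the subgroups
$$L_k=R\cap A_k\quad(k<n),\qquad L_n=A_n,\qquad L_k=0\quad(k>n).$$
For $r<n$ we have $L_{\leq r}=R\cap A_r$.

Let $\Lambda\subseteq\prod_nA_n$ consist of the sequences all of whose terms lie in a single $A_r$. The groups $q(A_r)$ are finite and exhaust $M$, so $q$ induces a surjection $\Lambda\to M^*$. The inclusions $A_n\subseteq W_n$ induce a homomorphism $\theta:\Lambda\to S(\beta)$. By Proposition \ref{p:retract}(2), a sequence in $\Lambda$ has bounded rank exactly when almost all its terms lie in $R$. The two maps thus have the same kernel, and $\theta(\Lambda)\cong M^*$. This is a torsion group.

Conversely, let $[x]\in S(\beta)$ be torsion, say $\rk(mx(n))\leq r$ for all $n$, with $m\geq1$. For $n>r$, Proposition \ref{p:retract}(3) gives $a(n)\in A_n$ with $ma(n)\in A_r$ and $\rk(x(n)-a(n))\leq r$. Since $A/A_r$ is torsion free, $a(n)\in A_r$. Put $a(n)=0$ for $n\leq r$. Then $a\in\Lambda$ and $\theta(a)=[x]$.
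\end{proof}

\begin{prop}\label{p:exact}
For every countable ordinal $\alpha>0$ there is a countable torsion abelian group $M$ such that every abelian group $S$ with $\tor(S)\cong M^*$ has $u(S)=\alpha$.
\end{prop}

\begin{proof}
If $\alpha=\gamma+1$, let $M=M(2,\gamma)$. If $\alpha$ is a limit, choose ordinals $\gamma_0<\gamma_1<\cdots$ with supremum $\alpha$ and distinct primes $p_n$, and let $M=\bigoplus_nM(p_n,\gamma_n)$. In both cases $M$ is reduced and $M^\delta\neq0$ for $\delta<\alpha$.

Constant sequences embed $M$ in $M^*$. Limits along nonprincipal ultrafilters give homomorphisms $M^*\to M$, and these separate points. By (U1), the group $\tor(S^\delta)\cong(M^*)^\delta$ therefore contains $M^\delta$ and embeds in a direct power of $M^\delta$. For $\delta<\alpha$ it is nonzero and reduced, so $S^\delta$ is not divisible. It remains to show that $S^\alpha$ is divisible. Let $x\in S^\alpha$.

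If $\alpha=\gamma+1$, then $\tor(S^\gamma)$ is killed by $2$. For $n\geq1$ choose $y_n\in S^\gamma$ with $x=2ny_n$. For every $k\geq1$ the element $ky_{nk}-y_n$ is torsion, so $2y_n=2ky_{nk}$. Hence $2y_n\in S^\alpha$ and $x\in nS^\alpha$.

If $\alpha$ is a limit, fix a prime $p$. For some $\gamma<\alpha$ the group $M^\gamma$ has no $p$-torsion, and then neither does $S^\gamma$. For $\gamma\leq\delta<\alpha$ choose $y_\delta\in S^\delta$ with $py_\delta=x$. These elements all coincide, so they lie in $S^\alpha$. Hence $x\in pS^\alpha$.
\end{proof}

\begin{thm}\label{t:spectrum}
An ordinal $\alpha$ equals $u(S(H))$ for some countable family $H$ if and only if $\alpha\leq\aleph_1$. The members of $H$ can be chosen finite and perfect, or finite and nilpotent of class at most two.
\end{thm}

\begin{proof}
The upper bound is \cite[Theorem 0.0.5]{BS1}, and is also a case of Theorem \ref{t:d}. By Lemma \ref{l:bilinear}, it suffices to find a sequence $\beta$ of full bilinear maps of finite groups with $u(S(\beta))=\alpha$. For $\alpha=0$ use trivial groups.

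Let $0<\alpha<\aleph_1$. Propositions \ref{p:torsion} and \ref{p:exact} give full maps $\beta_n:U_n\times V_n\to W_n$ of finitely generated groups with $u(S(\beta))=\alpha$. Reducing all three groups modulo $n!$ gives full maps $\bar\beta_n$ of finite groups. The rank of a class in $W_n/n!W_n$ is the least rank of its representatives. Hence $S(\bar\beta)=S(\beta)/E$, where $E$ is the image of $\prod_nn!W_n$.

Given $z\in\prod_nW_n$, put $x_j(n)=(n!/j!)z(n)$ for $n\geq j$, and $x_j(n)=0$ otherwise. Then $[x_j]=(j+1)[x_{j+1}]$ and $x_0=(n!z(n))_n$. By (U3), $E\subseteq D_{S(\beta)}$, and so $u(S(\bar\beta))=\alpha$ by (U2).

Finally, there are only countably many isomorphism types of full bilinear maps of finite groups. Let $\beta$ list each of them infinitely often. Every sequence $\bar\beta$ above is isomorphic to a subfamily of $\beta$, so $S(\bar\beta)$ is a direct summand of $S(\beta)$. Thus $u(S(\beta))$ is at least every countable ordinal, and by the upper bound it equals $\aleph_1$.
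\end{proof}

\section{Arbitrary products}\label{s:arb}

It remains to prove Theorem \ref{t:D}. A family $(h_i)_{i\in I}$ in $\NN^\NN$ is \emph{unbounded} if for every $b\in\NN^\NN$ some $h_i$ satisfies $h_i(j)>b(j)$ for infinitely many $j$. It is \emph{dominating} if for every $b$ some $h_i$ satisfies $h_i(j)\geq b(j)$ for all $j$. The least cardinalities of such families are $\fb$ and $\fd$, respectively, and $\aleph_1\leq\fb\leq\fd\leq2^{\aleph_0}$; see \cite{Bl}. Requiring domination only for almost all $j$ gives the same cardinal $\fd$, as one can close a family under adding constants. In both definitions the $h_i$ may be taken strictly increasing.

\begin{prop}\label{p:filtered}
Let $A$ be the union of a chain of abelian groups $0=A_0\subseteq A_1\subseteq\cdots$, and let $(h_i)_{i\in I}$ be strictly increasing functions in $\NN^\NN$. There are full bilinear maps $\beta_i$, with targets $W_i\supseteq A$, that have the following property. If each of $c_0,c_1,\ldots\in\prod_iW_i$ has bounded rank, then there are $b\in\NN^\NN$ and retractions $\pi_i:W_i\to A$ such that
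$$h_i(j)\geq b(j)\quad\Longrightarrow\quad\pi_i(c_0(i)),\dots,\pi_i(c_j(i))\in A_j.$$
\end{prop}

\begin{proof}
To define $\beta_i$, use Definition \ref{d:matrix} with $L_{h_i(j)+1}=A_{j+1}$ for $j\in\NN$, and $L_k=0$ for all other $k$. Then $L_{\leq h_i(j)}=A_j$. If $r_j$ bounds the rank of $c_j$, put $b(j)=r_0+\dots+r_j$ and apply Proposition \ref{p:retract}(1) for each $i$.
\end{proof}

\begin{thm}\label{t:b}
For a set $I$ the following are equivalent:
\begin{enumerate}
\item $|I|<\fb$.
\item $S(H)$ is cotorsion for every family $H=(H_i)_{i\in I}$.
\item $S(H)$ is cotorsion for every family $H=(H_i)_{i\in I}$ of perfect groups.
\item The kernel of $\Ab(F^I)\to\Ab(F)^I$ is cotorsion, where $F$ is free of rank two.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $f_j\in\prod_i\Cm(H_i)$ for $j\in\NN$. Since $|I|<\fb$, there is $b\in\NN^\NN$ such that, for each $i$, we have $\cl(f_j(i))\leq b(j)$ for almost all $j$. Replace $f_j(i)$ by the identity whenever $\cl(f_j(i))\leq b(j)$. This does not change $[f_j]\in S(H)$. Now for each $i$ only finitely many $f_j(i)$ are nontrivial. We can therefore solve
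$$z_j(i)=f_j(i)z_{j+1}(i)^{j+1}\qquad(j\in\NN)$$
in $\Cm(H_i)$, by taking $z_j(i)$ trivial for large $j$ and working downwards. By (U4), $S(H)$ is cotorsion.

Clearly (2) implies (3) and (4). Suppose now that $|I|\geq\fb$, and fix an unbounded family $(h_i)_{i\in I}$ of strictly increasing functions, allowing repetitions. We show that (3) and (4) fail.

\emph{Failure of (3).} Apply Proposition \ref{p:filtered} to the free abelian group $A$ on $a_0,a_1,\dots$, with $A_j=\langle a_l\mid l<j\rangle$. By Lemma \ref{l:bilinear} it is enough to show that $S(\beta)$ is not cotorsion. If it were, (U4) would give $y_j,c_j\in\prod_iW_i$, with each $c_j$ of bounded rank, such that
$$y_j(i)=a_j+c_j(i)+2y_{j+1}(i).$$
Take $b$ and $\pi_i$ from the proposition, and choose $i$ with $h_i(j)>b(j)$ for infinitely many $j$. For each such $j$,
$$\pi_i(y_0(i))=\sum_{l\leq j}2^l\big(a_l+\pi_i(c_l(i))\big)+2^{j+1}\pi_i(y_{j+1}(i))\ \in\ 2^ja_j+A_j+2^{j+1}A.$$
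Thus $\pi_i(y_0(i))\in A$ has infinitely many nonzero coordinates, which is impossible.

\emph{Failure of (4).} We use a vector valued form of Rolli's quasimorphisms \cite{Rol}. Let $F$ be free on $s,t$, let $E$ be free abelian on $e_2,e_3,\dots$, and put $e_1=0$. Write $g\in F$ as an alternating product of nontrivial powers of $s$ and $t$, its syllables. Let $\varphi(g)\in E$ be the sum of $\operatorname{sign}(n)e_{|n|}$ over the syllables $s^n$ of $g$.

When two such words are multiplied, some syllables cancel in inverse pairs, and then at most one pair merges. Hence the support of $\varphi(gg')-\varphi(g)-\varphi(g')$ has at most three elements. Also $\varphi(g^{-1})=-\varphi(g)$. So for $g\in\Cm(F)$ the support of $\varphi(g)$ has at most $12\cl(g)$ elements.

For $n\geq2$ put $g_n=s^nt(s^{-1}t)^{n-1}s^{-1}t^{-n}\in\Cm(F)$. For each $i$ choose disjoint sets $J_{i,0},J_{i,1},\ldots\subseteq\{2,3,\dots\}$ with $|J_{i,j}|=h_i(j)$. Let $f_j(i)$ be the product of the $g_n$ with $n\in J_{i,j}$, in any order. There is no cancellation, so $\varphi(f_j(i))=\sum_{n\in J_{i,j}}e_n$.

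If (4) held, there would be $y_j\in\Cm(F)^I$ and $c_j\in\Cm(F^I)$ with $y_j=f_jc_jy_{j+1}^2$. Then
$$\varphi(y_j(i))=\varphi(f_j(i))+d_j(i)+2\varphi(y_{j+1}(i)),$$
where the support of $d_j(i)$ has at most $r_j:=12\cl(c_j)+9$ elements. Iterating, we get
$$\varphi(y_0(i))\equiv\sum_{l\leq j}2^l\big(\varphi(f_l(i))+d_l(i)\big)\pmod{2^{j+1}E}.$$
So each $n\in J_{i,j}$ lies in the support of one of $\varphi(y_0(i)),d_0(i),\dots,d_j(i)$. The first of these supports meets only finitely many $J_{i,j}$. Hence, for every $i$, we have $h_i(j)\leq r_0+\dots+r_j$ for almost all $j$. This contradicts unboundedness.
\end{proof}

\begin{thm}\label{t:d}
If $|I|<\fd$, then $u(S(H))\leq\aleph_1$ for every family $H=(H_i)_{i\in I}$. If $|I|\geq\fd$, then for every ordinal $\alpha$ there is such a family with $u(S(H))>\alpha$. Its members can be chosen perfect, or nilpotent of class at most two.
\end{thm}

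\begin{proof}
Suppose that $|I|<\fd$. Put $\Gamma=\prod\Cm(H_i)$, $B=\Cm(\prod H_i)$ and $S=\Gamma/B$, and let $[x]\in S^{\aleph_1}$. Label chains by commutator length, as in the proof of Theorem \ref{t:size}(2). Proposition \ref{p:chains} gives chains $y^{(m)}$ and integers $k_j$ with $\cl(c_j(y^{(m)}))=k_j$ for all $j<m$.

The functions $h_i(m)=\cl(y^{(m)}_m(i))$ do not form a dominating family. So there is $b\in\NN^\NN$ such that for each $i$ we can choose $m(i)$ with $h_i(m(i))<b(m(i))$. Define $z_j\in\Gamma$ by
$$z_j(i)=\begin{cases}y^{(m(i))}_j(i)&\text{if }j\leq m(i),\\ 1&\text{if }j>m(i).\end{cases}$$
Then $z_0=x$. The commutator length of $z_j(i)^{-1}z_{j+1}(i)^{j+1}$ is at most $k_j$ if $j<m(i)$, at most $b(j)$ if $j=m(i)$, and zero if $j>m(i)$. For fixed $j$ it is thus bounded in $i$, so $[z_j]=(j+1)[z_{j+1}]$. By (U3), $[x]\in D_S$. Hence $u(S)\leq\aleph_1$.

Now suppose that $|I|\geq\fd$, and fix a dominating family $(h_i)_{i\in I}$ of strictly increasing functions. Apply Proposition \ref{p:filtered} to $M=M(p,\alpha)$ and the subgroups $M_j$ of Lemma \ref{l:walker}. By Lemma \ref{l:bilinear} it is enough to show that $S(\beta)^\alpha$ is not divisible.

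The diagonal homomorphism $M\to S(\beta)$ sends $e_\emptyset\in M^\alpha$ into $S(\beta)^\alpha$. If this group were divisible, there would be $y_j\in\prod_iW_i$ such that $y_0(i)=e_\emptyset$ for all $i$, and each $c_j=y_j-py_{j+1}$ has bounded rank. Take $b$ and $\pi_i$ from Proposition \ref{p:filtered}, and choose $i$ with $h_i(j)\geq b(j)$ for all $j$. The elements $w_j=\pi_i(y_j(i))$ of $M$ then satisfy
$$w_0=e_\emptyset\neq0,\qquad w_j-pw_{j+1}\in M_j\quad(j\in\NN).$$
This contradicts Lemma \ref{l:walker}(2).
\end{proof}

\begin{thebibliography}{BS2}

\bibitem[Akh]{Akh} D. Akhtiamov, \emph{Homologies of inverse limits of groups}, arXiv:1901.01125.

\bibitem[BS1]{BS1} I. Barnea and S. Shelah, \emph{The abelianization of inverse limits of groups}, Israel J. Math. 227 (2018); arXiv:1608.02220. Numbering refers to the arXiv version.

\bibitem[BS2]{BS2} I. Barnea and S. Shelah, \emph{Inverse limits of left adjoint functors on pointed sets}, arXiv:2006.13705.

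\bibitem[Bl]{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in Handbook of Set Theory, Springer, 2010.

\bibitem[Cor]{Cor} S. M. Corson, \emph{On homomorphic images of ultraproducts}, arXiv:2503.09228.

\bibitem[Fu]{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem[GJ]{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Birkh\"auser, 1999.

\bibitem[Hen]{Hen} L. Henkin, \emph{A problem on inverse mapping systems}, Proc. Amer. Math. Soc. 1 (1950), 224--225.

\bibitem[HH]{HH} W. Herfort and W. Hojka, \emph{Cotorsion and wild homology}, Israel J. Math. 221 (2017), 275--290.

\bibitem[HP]{HP} D. F. Holt and W. Plesken, \emph{Perfect Groups}, Oxford University Press, 1989.

\bibitem[NY]{NY} N. Nahlus and Y. Yang, \emph{Projective limits and ultraproducts of nonabelian finite groups}, arXiv:2107.09900.

\bibitem[Pos]{Pos} L. Positselski, \emph{Exact categories of topological vector spaces with linear topology}, arXiv:2012.15431.

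\bibitem[RD]{RD} W. Roelcke and S. Dierolf, \emph{Uniform Structures on Topological Groups and their Quotients}, McGraw-Hill, 1981.

\bibitem[Rol]{Rol} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\bibitem[Wal]{Wal} E. A. Walker, \emph{The groups $P_\beta$}, Symposia Mathematica XIII, Academic Press, 1974, 245--255.

\bibitem[WH]{WH} R. B. Warfield, Jr. and M. Huber, \emph{On the values of the functor $\lim^1$}, Arch. Math. 33 (1979), 430--436.

\bibitem[Wei]{Wei} C. A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
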